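# A one-lemma proof of the approximation bound for weighted k-set packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taziki and Zenklusen proved that, for every fixed $k$, weighted $k$-set packing has a polynomial-time approximation with ratio $(1-1/\sqrt3)k+O(\log k)$. We give a short proof of the stronger ratio $0.36k+3.6$. The algorithm solves one linear program and rounds it greedily. The analysis is a single lemma, and the only outside result used is that linear programs can be solved in polynomial time. Changing one function in the same proof gives the ratio $k/4+\ln(k+1)+3$, which improves the lower-order term of the best known bounds.

## 1. Introduction

In weighted $k$-set packing we are given $n$ nonempty sets, each with at most $k$ elements and a positive rational weight. We seek a pairwise disjoint subfamily of maximum total weight. Call this maximum $\mathrm{OPT}$. An algorithm has ratio $\rho$ if its output has weight at least $\mathrm{OPT}/\rho$.

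### Previous results

For fixed $k$, the greedy ratio $k$ was improved to $2(k+1)/3+\varepsilon$ by Chandra and Halldórsson [3] and to $(k+1)/2+\varepsilon$ by Berman [1]. Neuwohner [8] reached $0.4986k+O(1)$, and Singer and Thiery [10] reached $\frac{\ln 4}{3}k+O(\sqrt k)$. The next improvement is the theorem we reprove.

> **Theorem (Taziki and Zenklusen [11]).** For every fixed $k$, there is a randomized polynomial-time algorithm that returns a packing $C$ with
> $$\mathrm{OPT}\le\Big(\big(1-\tfrac1{\sqrt3}\big)k+O(\log k)\Big)\,\mathbb E[w(C)].$$
> The algorithm can be derandomized.

We know of three proofs. The last two give stronger bounds.

* **Taziki and Zenklusen [11]** round the weights and split them into random buckets, using two tailored distributions. In each bucket they run Cygan's color-coding local search [4]. They then improve the result by randomized rounding of a configuration LP.

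* **Hu, Ma, Wu, Zhang and Chen [6]** obtain the ratio $(1/4+\varepsilon)k+O_\varepsilon(1)$. They round a local LP with a potential of Caro–Wei type. They split the weights into shifted blocks separated by gaps. Within a block, they interleave the selection of sets with steps that shrink the fractional solution or change the potential, and they finish with a separate extraction procedure.

* **Hajiaghayi and Mittal [5]** obtain $k/4+O(k\log\log k/\log k)$, and $k/4+O(\sqrt k)$ for unit weights. Before each selection they bring a quadratic potential to a nearly stationary point. They then find a set to select by a descent through local packings. Weights require rounding, classes separated by gaps, a split into groups of equal weight, and a logarithmic score.

Both [5] and [6] also show that the leading constant $1/4$ is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

### What is new

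**Theorem 1.** For every fixed $k\ge1$, weighted $k$-set packing has a deterministic polynomial-time algorithm with ratio $0.36k+3.6$.

Since $0.36<1-1/\sqrt3\approx0.4226$, this implies the theorem of Taziki and Zenklusen, including its deterministic version. (As in [11], the case $k=1$ can trivially be solved exactly.)

The main contribution is the proof, which is all in Section 2. It never rounds, buckets or sorts the weights. It never adjusts the LP solution, and it uses no unweighted subroutine. With a different choice of one function, it also gives the following result.

**Theorem 2.** For every fixed $k\ge1$, weighted $k$-set packing has a deterministic polynomial-time algorithm with ratio $k/4+\ln(k+1)+3$.

This reduces the additive term of [5] to $O(\log k)$, from $O(k\log\log k/\log k)$ for general weights and from $O(\sqrt k)$ for unit weights.

**Sources of the ideas.** Our LP is the neighborhood relaxation of [5]. That paper also has the idea of passing repeatedly from a packing to a packing inside its neighborhood, with the AM–GM inequality producing the constant. Our potential is a weighted, fractional Caro–Wei sum [2, 12]. Up to scaling it is the potential of [6], and our prices are their "effective weights" multiplied by the LP values. Taking credit for the reduced degrees of the surviving vertices goes back to Shearer [9].

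The new step is to run the descent on the ratio between the weight of a packing and the *price* of its neighborhood. This leads to inequality (5) below, which holds for arbitrary weights and at every feasible point of the LP. It replaces both the weight decompositions and the reoptimization steps of [5, 6].

**Scope.** Our running time is polynomial for each fixed $k$, as the theorem requires, but its exponent is $k^{O(k)}$. The algorithms of [5, 6] have exponents independent of $k$. For small $k$, earlier ratios such as Berman's are better than ours.

## 2. Proof of Theorem 1

Let $V$ be the family of input sets, and join two of them by an edge if they intersect. Packings are the independent sets of this graph. For $S\subseteq V$, let $N[S]$ consist of $S$ and all its neighbors, and write $N[v]=N[\{v\}]$. For a vector $a$ indexed by vertices, write $a(S)=\sum_{v\in S}a_v$.

We use only one property of the graph:
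$$
\text{every independent set } T\subseteq N[S] \text{ has } |T|\le k|S|. \tag{1}
$$
Indeed, the members of $T$ are pairwise disjoint, and each contains one of the at most $k|S|$ elements covered by $S$.

### Parameters

Put
$$
f(d)=\frac{25}{9(d+10)},\qquad g(d)=-f'(d)=\frac{25}{9(d+10)^2},\qquad J=k+10 .
$$
The functions $f$ and $g$ are positive, and for $0\le a\le d\le k$ they satisfy

* **(A)** $f(d-a)\ge f(d)+a\,g(d)$;
* **(B)** $f(d)+2g(d)\le 2\sqrt{g(d)}$;
* **(C)** $f(d)\le J\,g(d)$.

Here (A) is the convexity of $f$. For (B), note that $g\le f/10$, so $f+2g\le\frac65f=2\sqrt g$. For (C), note that $f(d)/g(d)=d+10$.

Call a set $S\subseteq V$ *small* if $1\le|S|\le k^J$.

### The linear program

Maximize $\sum_v w_vx_v$ subject to the following constraints:

> For every small $S$, there is a probability distribution $\mu_S$ on the independent subsets of $N[S]$ such that $\Pr_{T\sim\mu_S}[u\in T]=x_u$ for all $u\in N[S]$.

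This is a linear program in the variables $x_v$ and $\mu_S(T)$. By (1), there are at most $(n+1)^{(k+1)k^J}$ pairs $(S,T)$. So for fixed $k$ we can compute a rational optimal solution $x$ in polynomial time [7]. This $x$ stays fixed from now on.

The indicator vector of an optimal packing $O$ is feasible, with $\mu_S$ concentrated on $O\cap N[S]$. Also, $x(N[v])$ is the expected size of a set drawn from $\mu_{\{v\}}$, which is at most $k$ by (1). Hence
$$
\sum_v w_vx_v\ge\mathrm{OPT},\qquad\text{and}\qquad x(N[v])\le k\quad\text{for all }v. \tag{2}
$$

### The rounding

For a set $R\subseteq V$ of remaining vertices, define the potential
$$
\Phi(R)=\sum_{v\in R}w_vx_v\,f\big(x(N[v]\cap R)\big).
$$

**Lemma.** Every nonempty $R\subseteq V$ contains a small independent set $S$ with
$$
\Phi(R)-\Phi(R\setminus N[S])\le w(S).
$$

The algorithm starts with $R=V$ and $I=\emptyset$. While $R\ne\emptyset$, it finds such a set $S$ by exhaustive search, adds $S$ to $I$, and deletes $N[S]$ from $R$.

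The output $I$ is independent. There are at most $n$ rounds. Each round evaluates $\Phi$ polynomially many times, on rationals of polynomial length. Summing the lemma's inequality over the rounds gives $w(I)\ge\Phi(V)-\Phi(\emptyset)=\Phi(V)$. Since $f$ is decreasing by (A), the bounds (2) give
$$
w(I)\ \ge\ \Phi(V)\ \ge\ f(k)\sum_v w_vx_v\ \ge\ f(k)\,\mathrm{OPT}. \tag{3}
$$
As $1/f(k)=0.36k+3.6$, Theorem 1 follows from the lemma.

### Proof of the lemma

In this proof all neighborhoods are taken inside $R$. The distributions $\mu_S$ remain available: intersecting a random independent set with $R$ preserves its marginals on $R$. For $v\in R$ and $S\subseteq R$, put
$$
d_v=x(N[v]),\qquad p_v=w_vx_v\,g(d_v),\qquad \Delta(S)=\Phi(R)-\Phi(R\setminus N[S]).
$$
We call $p_v\ge0$ the *price* of $v$. The plan is to show that if $S$ fails, then $N[S]$ contains an independent set that meets a higher threshold for weight per unit of neighborhood price.

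**Step 1: the cost of a deletion.** Let $S\subseteq R$ be small, and let $U=N[S]$. Deleting $U$ removes the terms of $\Phi$ indexed by $U$. For each $v\in R\setminus U$, it also lowers $d_v$ by $x(N[v]\cap U)$. By (A), this raises the term of $v$ by at least $p_v\,x(N[v]\cap U)$. Therefore
$$
\begin{aligned}
\Delta(S)&\le\sum_{u\in U}w_ux_uf(d_u)-\sum_{v\in R\setminus U}p_v\,x(N[v]\cap U)\\
&=\sum_{u\in U}x_u\Big(w_uf(d_u)-p(N[u]\setminus U)\Big).
\end{aligned} \tag{4}
$$
The equality holds because both subtracted sums add up $x_up_v$ over the edges $uv$ with $u\in U$ and $v\in R\setminus U$.

**Step 2: passing to a set inside the neighborhood.** Let $j\ge1$. By (B) and the AM–GM inequality,
$$
f\le 2\sqrt g-2g\le\frac1j+(j-2)g .
$$
Substituting this into (4) gives
$$
\Delta(S)\le(j-2)\,p(U)+\sum_{u\in U}x_u\Big(\frac{w_u}{j}-p(N[u]\setminus U)\Big).
$$
The last sum is the expectation, over $T\sim\mu_S$, of
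$$
\frac{w(T)}j-\sum_{u\in T}p(N[u]\setminus U).
$$
Fix an independent set $T\subseteq U$ for which this quantity is at least its expectation. The sets $N[u]\setminus U$ with $u\in T$ cover $N[T]\setminus U$, so their prices add up to at least $p(N[T])-p(U)$. Hence
$$
\Delta(S)\le(j-1)\,p(N[S])+\frac{w(T)}j-p(N[T]). \tag{5}
$$

**Step 3: iteration.** Suppose the lemma is false, so that $\Delta(S)>w(S)$ for every small independent $S\subseteq R$. We construct nonempty independent sets $S_0,\dots,S_J\subseteq R$ with
$$
|S_j|\le k^j\qquad\text{and}\qquad w(S_j)\ge j\,p(N[S_j]).
$$
Let $S_0$ consist of any one vertex of $R$. For $1\le j\le J$, apply Step 2 to the small set $S=S_{j-1}$. We have
$$
\Delta(S)>w(S)\ge(j-1)\,p(N[S]),
$$
so (5) gives $w(T)>j\,p(N[T])$. In particular, $T$ is nonempty. By (1), $|T|\le k|S|\le k^j$. So we can take $S_j=T$.

Finally, (4) and (C) give
$$
\Delta(S_J)\le\sum_{u\in N[S_J]}w_ux_uf(d_u)\le J\,p(N[S_J])\le w(S_J).
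$$
This is a contradiction, because $S_J$ is small and independent. The lemma and Theorem 1 are proved. ∎

## 3. Proof of Theorem 2

The derivation of (3) works for any positive functions $f,g$ and any integer $J=J(k)$ that satisfy (A)–(C). The algorithm is polynomial provided $f$ and $g$ take rational values at rational points and can be evaluated in polynomial time. So it suffices to choose such functions with $1/f(k)\le k/4+\ln(k+1)+3$.

For $d\ge0$, let
$$
m=\lfloor d\rfloor+2,\qquad \sigma(d)=\frac12+\frac1m,\qquad h(d)=2+\int_0^d\sigma(t)^2\,dt .
$$
The function $h$ is increasing and piecewise linear, with integer breakpoints and rational slopes. Take
$$
f=\frac1h,\qquad g=\frac{\sigma^2}{h^2},\qquad J=\lceil4h(k)\rceil .
$$
These functions can be evaluated exactly in polynomial time. We check the three conditions.

**(A)** Since $\sigma$ is nonincreasing, $h(d)-h(d-a)\ge a\,\sigma(d)^2$. Thus
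$$
f(d-a)-f(d)=\frac{h(d)-h(d-a)}{h(d)\,h(d-a)}\ge\frac{a\,\sigma(d)^2}{h(d)^2}=a\,g(d).
$$

**(B)** Since $\sigma^2\ge1/4$, $d\ge m-2$ and $m\ge2$, we have
$$
h(d)\ge2+\frac{m-2}4\ge\frac m4+1+\frac1m=m\,\sigma(d)^2 .
$$
Thus
$$
f+2g=\frac1h\Big(1+\frac{2\sigma^2}h\Big)\le\frac1h\Big(1+\frac2m\Big)=\frac{2\sigma}h=2\sqrt g .
$$

**(C)** On $[0,k]$ we have $f/g=h/\sigma^2\le4h(k)\le J$.

By (3), the algorithm has ratio
$$
h(k)=2+\sum_{m=2}^{k+1}\Big(\frac14+\frac1m+\frac1{m^2}\Big)\le\frac k4+\ln(k+1)+3 .
$$
This proves Theorem 2. ∎

**Remark.** Property (1) holds in every graph with no induced $K_{1,k+1}$. Both theorems therefore hold for maximum-weight independent set in such graphs. By (3), each ratio also bounds the integrality gap of the corresponding linear program.
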